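\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of the hierarchical de Finetti and Aldous-Hoover representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin and Panchenko showed that if a random array is indexed by the leaves of several infinitary trees of finite depth, and its law is invariant under the automorphisms of these trees, then it can be generated from independent uniform variables attached to tuples of vertices. We give a short proof that treats all levels of all the trees at once. It rests on one explicit embedding of a tree into itself, and assumes neither de Finetti's theorem nor the Aldous-Hoover theorem.
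\end{abstract}

\noindent Key words: exchangeability, trees, conditional independence.\\
Mathematics Subject Classification: 60G09

\section{Introduction}

The theorems of de Finetti, Aldous \cite{Aldous81} and Hoover \cite{Hoover} express exchangeable sequences and arrays through independent random variables (see \cite{Aldous85}, \cite{Austin} or \cite{KalSym} for accounts of the theory). Austin and Panchenko \cite{AP} extended them to arrays with the symmetries of one or several trees, and the purpose of this paper is to give a simpler proof of that extension.

Let $\N=\{1,2,\ldots\}$. For $r\geq 1$, the words of length at most $r$ in the alphabet $\N$ form a tree
$$
\A(r)=\{\emptyset\}\cup\N\cup\cdots\cup\N^r,
$$
whose root is the empty word and whose set of leaves is $\N^r$. We write $|a|$ for the length of a word $a$, $b\leq a$ if $b$ is a prefix of $a$, and $a\wedge b$ for the longest common prefix of $a$ and $b$. (Thus $a\wedge b$ is a word here, whereas in \cite{AP} it is a number.) The symmetry group $H_r$ of the tree consists of the bijections $\pi$ of $\N^r$ such that
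\begin{equation}
|\pi(a)\wedge\pi(a')|=|a\wedge a'|\quad\mbox{for all leaves } a,a'.
\label{emb}
\end{equation}

For several trees, of depths $r_1,\ldots,r_\ell\geq 1$, we set
$$
\A=\A(r_1)\times\cdots\times\A(r_\ell),\quad
\LL=\N^{r_1}\times\cdots\times\N^{r_\ell},\quad
H=H_{r_1}\times\cdots\times H_{r_\ell}.
$$
The order $\leq$, the operation $\wedge$ and the action of $H$ on $\LL$ are defined one tree at a time, and $\gamma<\beta$ means that $\gamma\leq\beta$ and $\gamma\neq\beta$. We call $|\beta|=(|\beta_1|,\ldots,|\beta_\ell|)$ the \emph{level} of $\beta\in\A$, and let
$$
p(\beta)=\{\gamma\in\A:\gamma\leq\beta\},\qquad
p^-(\beta)=\{\gamma\in\A:\gamma<\beta\}.
$$
For any array $Y$ and any set of indices $S$, we write $Y_S=(Y_s)_{s\in S}$. Distinct elements of $p(\beta)$ have distinct levels, and we always label the coordinates of $Y_{p(\beta)}$ and $Y_{p^-(\beta)}$ by these levels.

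An array $(X_\alpha)_{\alpha\in\LL}$ with values in a standard Borel space $A$ is called \emph{hierarchically exchangeable} if
\begin{equation}
(X_{\pi(\alpha)})_{\alpha}\eqd(X_\alpha)_{\alpha}
\label{exch}
\end{equation}
for every $\pi\in H$. To obtain examples, take i.i.d.\ variables $(v_\beta)_{\beta\in\A}$ uniform on $[0,1]$ and a measurable function $\sigma:[0,1]^{(r_1+1)\cdots(r_\ell+1)}\to A$, and let $X_\alpha=\sigma(v_{p(\alpha)})$. The main result of \cite{AP}, Theorem 2 there, says that there are no other examples.

\begin{theorem}[Austin-Panchenko]\label{main}
If $(X_\alpha)_{\alpha\in\LL}$ is hierarchically exchangeable then, for some measurable function $\sigma$,
$$
(X_\alpha)_{\alpha\in\LL}\eqd\bigl(\sigma(v_{p(\alpha)})\bigr)_{\alpha\in\LL}.
$$
\end{theorem}

For $\ell=1$ this is the hierarchical de Finetti theorem, and for $r_1=\cdots=r_\ell=1$ it is the Aldous-Hoover theorem for separately exchangeable arrays. The case $\LL=\N^r\times\N$ is the one applied in \cite{HEPS} to the pure states of spin glass models.

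The proof in \cite{AP} is an induction on $(r_1,\ldots,r_\ell)$ for a stronger, conditional statement. Each step uses the de Finetti-Hewitt-Savage theorem, two instances of the induction hypothesis and a relatively independent joining. Crane and Towsner \cite{CT} derive the result from a general theorem on structures that are exchangeable relative to a Fra\"iss\'e class. Jung, Lee, Staton and Yang \cite{JLSY} extend it to directed acyclic graphs (see also \cite{Jung}). They again argue by induction, using the invariant $\sigma$-algebras of stabilizers and a conditional independence property of these $\sigma$-algebras that rests on results of Hoover. Lee \cite{Lee} proves this property probabilistically, in a still wider setting.

Our proof is closest to those of \cite{JLSY} and \cite{Lee}: we also attach a random variable to each $\beta\in\A$, prove a conditional independence property, and then generate these variables from uniform ones. Here, however, the variables are simply subarrays of $X$, and the conditional independence comes from one application of (\ref{exch}) to the map in Lemma \ref{fold} below. As a result, we need no induction on the depths or on the number of trees, no stronger auxiliary statement, no couplings, no empirical measures or invariant $\sigma$-algebras, and no earlier representation theorem.

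The other ingredients are classical. Extending an array to negative indices and conditioning on the new entries is the method of Aldous \cite{Aldous81,Aldous85}, developed for higher dimensions in Chapter 7 of \cite{KalSym} and in \cite{Austin}. A similar splitting of the alphabet is used in \cite{AP}, one level at a time. The comparison of $L^2$ norms in (\ref{norms}) is the argument of Lemma 1.3 in \cite{KalSym}. The last step is the usual sequential sampling of a directed Markov field \cite{LDLL}, a point of view taken for two-dimensional arrays in \cite{CFGKL}.

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. Section 4 is a complement, in which we also recover the conditional statement of \cite{AP}.

\section{Folding one tree}

We will call a map of $\N^r$, or of $\Z^r$, into itself an \emph{embedding} if it satisfies (\ref{emb}), whether or not it is onto. For a word $b\in\A(r)$, whose letters are by definition positive, let
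$$
B(b)=\bigl\{bw : w\in(-\N)^{r-|b|}\bigr\}\subseteq\Z^r
$$
be the set of its completions to a word of length $r$ by negative letters. The following lemma folds all these sets onto those that lie along the path from the root to $b$.

\begin{lemma}\label{fold}
For any $b\in\A(r)$ and any finite $K\subseteq B(b)$, there is an embedding $\phi$ of $\Z^r$ that fixes every element of $K$ and satisfies
$$
\phi(B(c))\subseteq B(c\wedge b)\quad\mbox{for all } c\in\A(r).
$$
\end{lemma}

\noindent\textbf{Proof.} Choose an injection $\rho:\Z\to-\N$ that fixes the finitely many negative letters occurring in $K$. Define $\phi(a)$ by \emph{keeping the prefix $a\wedge b$ of $a$ and applying $\rho$ to every later letter}. This map fixes the elements of $K$. If $a\in B(c)$ then $a\wedge b=c\wedge b$, because $b$ has no negative letters, and so $\phi(a)\in B(c\wedge b)$.

To check (\ref{emb}), suppose that $a$ and $a'$ first differ in position $j$. Their earlier letters are treated in the same way, so $\phi(a)$ and $\phi(a')$ agree before position $j$. In position $j$, at most one of the two letters is kept. If one is kept, it is positive while the other becomes negative. If neither is kept, they remain distinct because $\rho$ is injective. \qed

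\section{The case of any number of trees}

We start with two standard preliminaries. First, (\ref{exch}) holds whenever $\pi=(\pi_1,\ldots,\pi_\ell)$ is a tuple of embeddings. Indeed, by (\ref{emb}), an embedding acts on prefixes and sends the children of each vertex injectively to children of its image. A finite set of leaves involves only finitely many children of each vertex, and an injection on finitely many letters extends to a permutation of $\N$. Hence $\pi$ agrees on any finite set with an element of $H$, which is enough for the equality of finite-dimensional distributions.

Second, we may assume that $X$ is defined on all of $\Z^{r_1}\times\cdots\times\Z^{r_\ell}$ and satisfies (\ref{exch}) for all tuples of embeddings of these larger trees. To arrange this, let a bijection $e:\Z\to\N$ act on every letter, and replace $X_\alpha$ by $X_{e(\alpha)}$. The law of $X_\LL$ does not change, since the restriction of $e$ to $\LL$ is a tuple of embeddings.

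Now, for $\beta\in\A$, let
\begin{equation}
B(\beta)=B(\beta_1)\times\cdots\times B(\beta_\ell)
\quad\mbox{and}\quad
Y_\beta=X_{B(\beta)},
\label{blocks}
\end{equation}
where $B(\beta_i)$ is formed in $\Z^{r_i}$. We label the entries of $Y_\beta$ by the appended negative letters, so $Y_\beta$ takes values in a countable power of $A$ that depends only on $|\beta|$. If $\alpha\in\LL$, there is nothing to append and $Y_\alpha=X_\alpha$. For example, when $X$ is a matrix, the variables $Y_\beta$ are the negative quadrant, the negative halves of the positive rows and columns, and the single entries of the positive quadrant.

\subsubsection*{Using the folding map}

\begin{lemma}\label{markov}
For every $\beta\in\A$, the following hold.
\begin{enumerate}
\item[(a)] The law of $Y_{p(\beta)}$ depends only on $|\beta|$.
\item[(b)] Given $Y_{p^-(\beta)}$, the variable $Y_\beta$ is conditionally independent of $(Y_\gamma)_{\gamma\not\geq\beta}$.
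\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} (a) Let $|\beta'|=|\beta|$. In each position $j\leq|\beta_i|$ of the $i$th word, apply the permutation of $\Z$ that swaps the $j$th letters of $\beta_i$ and $\beta_i'$. This defines a tuple of embeddings that moves no negative letter and takes each element of $p(\beta)$ to the element of $p(\beta')$ of the same level. By (\ref{exch}), $Y_{p(\beta')}\eqd Y_{p(\beta)}$.

(b) Consider the sets of indices
$$
S=\bigcup_{\gamma<\beta}B(\gamma)
\quad\mbox{and}\quad
T=\bigcup_{\gamma\not\geq\beta}B(\gamma).
$$
By the monotone class theorem, it suffices to prove that $\E(F\,|\,X_T)=\E(F\,|\,X_S)$ when $F$ is a bounded measurable function of $X_{K_1\times\cdots\times K_\ell}$, for some finite sets $K_i\subseteq B(\beta_i)$. Let $\phi_i$ be the embedding given by Lemma \ref{fold} for $\beta_i$ and $K_i$, and let $\phi=(\phi_1,\ldots,\phi_\ell)$. Then $\phi(B(\gamma))\subseteq B(\gamma\wedge\beta)$ for all $\gamma\in\A$. Since $\gamma\not\geq\beta$ implies $\gamma\wedge\beta<\beta$, we get
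$$
\phi(T)\subseteq S\subseteq T.
$$
The map $\phi$ fixes the indices on which $F$ depends, so (\ref{exch}) shows that $(F,(X_t)_{t\in T})$ and $(F,(X_{\phi(t)})_{t\in T})$ have the same law. Therefore,
\begin{equation}
\bigl\|\E(F\,|\,X_T)\bigr\|_2
=\bigl\|\E(F\,|\,X_{\phi(T)})\bigr\|_2
\leq\bigl\|\E(F\,|\,X_S)\bigr\|_2.
\label{norms}
\end{equation}
But $S\subseteq T$, so $\E(F\,|\,X_S)$ is an orthogonal projection of $\E(F\,|\,X_T)$. By (\ref{norms}) and the Pythagorean theorem, the two are equal almost surely. \qed

\subsubsection*{Using the conditional independence}

It remains to generate the variables $Y_\beta$ one after another. We use the following basic fact (Theorem 6.3 and Lemma 3.22 in \cite{KalFound}). If $\xi$ and $\eta$ are random elements of standard Borel spaces and $v$ is uniform on $[0,1]$, then there is a measurable function $f$, chosen from the joint law of $(\xi,\eta)$ alone, such that the law of $f(y,v)$ is a regular conditional distribution of $\xi$ given $\eta=y$. For real $\xi$, one takes the conditional quantile function.

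\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} By this fact and Lemma \ref{markov}(a), for each level $q$ there is a measurable function $f_q$ such that, for every $\beta$ of level $q$, the law of $f_q(y,v)$ is the conditional law of $Y_\beta$ given $Y_{p^-(\beta)}=y$. At the level $(0,\ldots,0)$ the argument $y$ is absent. Starting from that level, define
\begin{equation}
Z_\beta=f_{|\beta|}\bigl(Z_{p^-(\beta)},v_\beta\bigr),\qquad\beta\in\A.
\label{rec}
\end{equation}
Substituting this formula into itself finitely many times gives $Z_\beta=\sigma_{|\beta|}(v_{p(\beta)})$, where the measurable function $\sigma_{|\beta|}$ depends only on the level.

Let us show that $(Y_\beta)_{\beta\in\A}\eqd(Z_\beta)_{\beta\in\A}$. List the elements of $\A$ by increasing sum of all their letters, breaking ties arbitrarily. This produces a sequence, since each sum occurs finitely many times, and $\gamma$ comes before $\beta$ whenever $\gamma<\beta$. The set $P$ of elements listed before a given $\beta$ therefore satisfies
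$$
p^-(\beta)\subseteq P\subseteq\{\gamma:\gamma\not\geq\beta\}.
$$
By Lemma \ref{markov}(b), the conditional law of $Y_\beta$ given $Y_P=y$ is the law of $f_{|\beta|}(y_{p^-(\beta)},v)$. By (\ref{rec}), this is also the conditional law of $Z_\beta$ given $Z_P=y$, because $Z_P$ is a function of $v_P$ and so is independent of $v_\beta$. Thus $Y_P\eqd Z_P$ implies $Y_{P\cup\{\beta\}}\eqd Z_{P\cup\{\beta\}}$, and all finite-dimensional distributions of $Y$ and $Z$ agree. Since $Y_\alpha=X_\alpha$ for $\alpha\in\LL$, the theorem holds with $\sigma=\sigma_{(r_1,\ldots,r_\ell)}$. \qed

\section{The conditional case}

The statement that carries the induction in \cite{AP}, Proposition 1 there, was not needed above. Since it is also used in \cite{AP} to represent pairs of arrays, we show that it follows from the same construction. Below, $H$ acts on $\A$ through its action on prefixes.

\begin{proposition}
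Let $u=(u_\beta)_{\beta\in\A}$ be independent random elements of standard Borel spaces that depend only on $|\beta|$, and suppose that the joint law of $u$ and $(X_\alpha)_{\alpha\in\LL}$ is invariant under $H$. Then, for some measurable function $\tau$,
$$
\bigl(u,(X_\alpha)_{\alpha\in\LL}\bigr)\eqd
\Bigl(u,\bigl(\tau(u_{p(\alpha)},v_{p(\alpha)})\bigr)_{\alpha\in\LL}\Bigr),
$$
where the i.i.d.\ uniform variables $(v_\beta)_{\beta\in\A}$ are independent of $u$.
\end{proposition}

\noindent\textbf{Proof.} Relabel both $u$ and $X$ by $e$, and define $Y_\beta$ by (\ref{blocks}) for the hierarchically exchangeable array $(X_\alpha,u_{p(\alpha)})_\alpha$. Then $u_\beta$ is a coordinate of $Y_\beta$.

We first show that $u_\beta$ is independent of $Y_{p^-(\beta)}$, by the standard estimate for the discrepancy of a random hypergraph. Let $I=\{i:\beta_i\neq\emptyset\}$, and assume that $k=|I|\geq 1$, as otherwise there is nothing to prove. For $i\in I$, let $\beta^i$ be obtained from $\beta$ by deleting the last letter of $\beta_i$. The sets $p(\beta^i)$ cover $p^-(\beta)$, so it is enough to show that
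$$
\delta=\E\Bigl[h(u_\beta)\prod_{i\in I}g_i(Y_{p(\beta^i)})\Bigr]
$$
vanishes when the $g_i$ are indicator functions and $h=1_D-\p(u_\beta\in D)$ for a measurable set $D$. For $n\in\{1,\ldots,N\}^I$, let $\beta(n)$ be obtained by changing the last letter of $\beta_i$ to $n_i$ for all $i\in I$. By Lemma \ref{markov}(a), replacing $\beta$ by $\beta(n)$ does not change $\delta$, and after this replacement the $i$th factor of the product does not depend on $n_i$. Averaging over $n$, we get
$$
|\delta|\leq\E\max_C\Bigl|N^{-k}\sum_{n\in C}h(u_{\beta(n)})\Bigr|,
$$
where $C$ ranges over the intersections $\bigcap_{i\in I}C_i$ of subsets of $\{1,\ldots,N\}^I$ such that membership in $C_i$ does not depend on $n_i$. There are at most $2^{kN^{k-1}}$ such sets $C$. The terms $h(u_{\beta(n)})$ are independent, centered and lie in an interval of length one. By Hoeffding's inequality \cite{Hoeffding}, for each $C$ the absolute value above exceeds $\varepsilon$ with probability at most $2\exp(-2\varepsilon^2N^k)$. It never exceeds one, so
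$$
|\delta|\leq\varepsilon+2^{kN^{k-1}+1}\exp(-2\varepsilon^2N^k).
$$
Letting $N\to\infty$ and then $\varepsilon\to0$ gives $\delta=0$.

Now choose $f_q$ so that, for $\beta$ of level $q$, the law of $f_q(y,t,v)$ is the conditional law of $Y_\beta$ given $(Y_{p^-(\beta)},u_\beta)=(y,t)$, and replace (\ref{rec}) by
$$
Z_\beta=f_{|\beta|}\bigl(Z_{p^-(\beta)},u_\beta,v_\beta\bigr).
$$
List $\A$ as before. By Lemma \ref{markov}(b) and the independence just proved, the conditional law of $(u_\beta,Y_\beta)$ given $u_P$ and $Y_P=y$ is the law of $(u_\beta,f_{|\beta|}(y_{p^-(\beta)},u_\beta,v_\beta))$. The same is true with $Z$ in place of $Y$, since $(u_\beta,v_\beta)$ is independent of $(u_P,Z_P)$. Hence $(u,Y)\eqd(u,Z)$. For $\alpha\in\LL$, the first coordinate of $Y_\alpha$ is $X_\alpha$, while that of $Z_\alpha$ is a fixed measurable function $\tau$ of $(u_{p(\alpha)},v_{p(\alpha)})$. \qed

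\end{document}
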